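\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Real{\mathbb{R}}
\newcommand\tr{\operatorname{tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ep{\epsilon}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cV{\mathcal{V}}
\newcommand\cU{\mathcal{U}}
\newcommand\fk{\mathfrak{k}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The many-body spectral shift function across thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\Delta+\sum V_a$ be an $N$-body Hamiltonian. The trace of the connected part of $\phi(H)$ defines a distribution $\sigma$, which Vasy and Wang proved to be smooth away from thresholds and eigenvalues when the potentials are Schwartz. We treat the whole real line, for every $N$ and with no spectral assumption. We prove the $N$-body version of Krein's theorem: $\sigma=-\xi'$ for a function $\xi$ which is locally in every $L^p$, $p<\infty$. For Schwartz potentials $\xi$ has bounded variation up to a logarithmic factor, which the Efimov effect makes unavoidable. The decay exponents are optimal, and hard cores are allowed. We also obtain $e^{-2\pi i\xi}$ as a limit of products of scattering determinants, and we show that the thresholds and eigenvalues below any fixed energy can be covered by $O(|\log h|^{N-1})$ intervals of length $h$.
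\end{abstract}
\maketitle

\section{Introduction}
Let $H=\Delta+\sum_a V_a$ be an $N$-body Hamiltonian on $X=\Real^n$, with $\Delta\geq0$, and let $H_a$ be the Hamiltonians of its cluster decompositions. The connected part of $\phi(H)$ is
\begin{equation}\label{eq:T}
T(\phi)=\sum_a m_a\,\phi(H_a),
\end{equation}
where the integers $m_a$ are the inclusion-exclusion coefficients recalled in Section~\ref{sec:notation}. For two bodies $T(\phi)=\phi(H)-\phi(\Delta)$, and there are two basic facts about this operator. Krein's theorem \cite{Kr} provides a locally integrable function $\xi$ such that
\begin{equation}\label{eq:krein}
\tr T(\phi)=\int\phi'(\lambda)\,\xi(\lambda)\,d\lambda,
\end{equation}
and the Birman-Krein formula \cite{BK} identifies $e^{-2\pi i\xi}$ with the determinant of the scattering matrix. Neither needs any information about the threshold $0$.

Much less is known for $N\geq3$, although $\tr T(e^{-\beta\,\cdot})$ is, up to an explicit factor, the $N$th cluster coefficient of a quantum gas with Boltzmann statistics. Buslaev and Merkurev \cite{BM1,BM2} obtained a three-body trace formula under spectral assumptions, which exclude zero energy resonances and eigenvalues of the pairs. Vasy and Wang \cite{VW} defined the distribution $\sigma(\phi)=\tr T(\phi)$ for all $N$. For Schwartz potentials they proved that it is smooth outside the set $\Lambda$ of thresholds and eigenvalues, and expanded it at high energy. This leaves open whether a function $\xi$ as in \eqref{eq:krein} exists. The set $\Lambda$ may have accumulation points of several generations, and the resolvent is poorly understood near it. The most general analysis we know of, by Skibsted and Wang \cite{SW}, concerns two-cluster thresholds.

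We prove that $\xi$ always exists. We assume that each potential is the sum of a core and a tail.
\begin{itemize}
\item[(V)] $V_a=U_a+v_a$. The core $U_a:X^a\to(-\infty,+\infty]$ is measurable and compactly supported, and its negative part is infinitesimally form bounded relative to the Laplacian. The tail $v_a$ is real and smooth, with $|\partial^\gamma v_a(x)|\leq C_\gamma\jb{x}^{-\mu_a-|\gamma|}$ for all $\gamma$, where
\[
\mu_a>\dim X^a\quad\text{and}\quad\mu_a\geq2.
\]
\end{itemize}
For pair potentials in $\Real^3$ this asks for decay of any order greater than $3$, whatever $N$ is. Hard spheres and the Yukawa and Lennard-Jones potentials are included. Below $k$ is the length of the longest chain of collision planes, so $k=N-1$ for $N$ particles.

\begin{thm*}[See Theorem~\ref{thm:krein}]
Assume \textup{(V)}. There is a unique $\xi\in L^1_{\rm loc}(\Real)$, vanishing near $-\infty$, such that \eqref{eq:krein} holds for all $\phi\in C_c^\infty(\Real)$. For every $\beta>0$ the function $\xi_\beta=e^{-\beta\lambda}\xi$ belongs to $L^p(\Real)$, $1\leq p<\infty$, and for every $s<1$
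\begin{equation}\label{eq:holder}
\|\xi_\beta(\cdot+h)-\xi_\beta\|_{L^1}\leq C_s\,h^s,\qquad 0<h<1/2.
\end{equation}
If the tails are Schwartz, then
\begin{equation}\label{eq:logBV}
\|\xi_\beta(\cdot+h)-\xi_\beta\|_{L^1}\leq C\,h\,|\log h|^{k+1},\qquad 0<h<1/2.
\end{equation}
\end{thm*}

Below the essential spectrum, $-\xi$ counts the eigenvalues of $H$. It is therefore unbounded when the Efimov effect occurs \cite{Ya1,So,Wa}. So $p=\infty$ is impossible, and so is a bound $O(h)$ in \eqref{eq:logBV}, already for three particles with $C_c^\infty$ potentials. We do not claim that the power $k+1$ is the best one. Neither condition on $\mu_a$ can be relaxed; see Remark~\ref{rem:sharp}.

The method gives two further results. The first, Theorem~\ref{thm:BK}, is a Birman-Krein formula for bounded potentials:
\begin{equation}\label{eq:BK}
e^{-2\pi i\xi(\lambda)}=\lim_{R\to\infty}\ \prod_a\big(\det S_{a,R}(\lambda)\big)^{m_a}\qquad\text{in }L^p_{\rm loc},\quad p<\infty.
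\end{equation}
Here $S_{a,R}$ is the ordinary scattering matrix of a version of $H_a$ screened at distance $R$. Expressions for cluster coefficients through connected scattering phases were proposed by Dashen, Ma and Bernstein \cite{DMB}. For $N\geq3$ they need a regularization because of singularities in the forward direction; see \cite{Sch}. Formula \eqref{eq:BK} provides one which converges in norm, across all thresholds. We do not express its right side in terms of the multichannel scattering matrix of $H$ itself.

The second, Theorem~\ref{thm:pp}, concerns the size of $\Lambda$. Mourre theory shows that $\Lambda$ is closed and countable \cite{PSS,FH}, and eigenvalues accumulate only from below \cite{Pe}. Logarithmic asymptotics are known for the discrete spectrum in the Efimov situations of \cite{So,Wa}. We are not aware of an earlier quantitative bound on all of $\Lambda$. For potentials decaying like $|x|^{-2}$ we prove that $O(|\log h|^k)$ intervals of length $h$ cover the part of $\Lambda$ below any fixed energy. In particular this set has Minkowski dimension zero. Here the exponent $k$ is optimal.

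The proofs use no resolvent estimates. We bound the growth of
\[
Z(z)=\tr T(e^{-z\,\cdot}),\qquad z=\beta+it,\quad t\to\infty.
\]
As noted in \cite{VW}, such traces are unchanged by G\'erard's complex distortion \cite{Ge} along Graf's vector field \cite{Gr}. A distortion which resolves clusters at the length scale $\rho$ is dissipative up to an error $O(\rho^{-2})$, so we need $\rho\gtrsim t^{1/2}$. But it then leaves about $\rho^n$ states undamped, which is far too many. The new step is to superpose Graf's fields over all scales between $1$ and $\rho$. The errors do not accumulate, because the cluster structure of a configuration is ambiguous at only boundedly many dyadic scales. The damping does accumulate: it dominates the Dirichlet form of a metric in which a Euclidean ball of radius $\rho$ has volume $O(\log^k\rho)$.

Several other ingredients are borrowed. Replacing a symbol by a function holomorphic in a thin sector is an idea of Martinez, Ramond and Sj\"ostrand \cite{MRS}. Exponential weights are used as in \cite{Da}. Singular values are estimated through the contraction of volumes, as in the theory of attractors \cite{CFT}. Singular values of semigroup differences were used to bound the classical spectral shift function in \cite{HK}.

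Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:convex} constructs the vector field and the metric, and Section~\ref{sec:trace} proves a trace norm estimate for dissipative operators. These are combined in Section~\ref{sec:krein} to prove the Theorem. The two further results occupy Sections~\ref{sec:BK} and~\ref{sec:pp}. The appendix contains the approximation lemma for symbols.

\section{Notation and preliminaries}\label{sec:notation}
Let $X_a$, $a\in I$, be a finite family of distinct subspaces of $X=\Real^n$, closed under intersections and containing $X_0=X$ and $X_1=\{0\}$. Put $X^a=X_a^\perp$. The orthogonal projections onto $X_a$ and $X^a$ are $\pi_a$ and $\pi^a$, and we write $x_a=\pi_ax$, $x^a=\pi^ax$, $\nabla^a=\pi^a\nabla$. The order $b\leq a$ means $X^b\subset X^a$. It makes $I$ a lattice, with $X^{a\vee b}=X^a+X^b$. We let $k$ be the largest length of a chain $0=a_0<\dots<a_k=1$, and fix $C_0\geq1$ with
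\begin{equation}\label{eq:join}
|x^{a\vee b}|^2\leq C_0(|x^a|^2+|x^b|^2).
\end{equation}

With $V_0=0$, set $H_a=\Delta+\sum_{b\leq a}V_b(x^b)$ on $L^2(X)$ and $H=H_1$. The same expression on $L^2(X^a)$ is denoted by $H^a$, and $\Lambda$ is the set of all eigenvalues of all the $H^a$, including $H^0=0$ and $H^1=H$. The integers $m_a$ are determined by
\begin{equation}\label{eq:mobius}
m_1=1,\qquad \sum_{a\geq b}m_a=0\quad\text{for }b\neq1.
\end{equation}
Then \eqref{eq:T} agrees with the recursive definition in \cite[Section~6]{VW}. After a change of the unit of length we may assume that $U_b$ is supported in $|x^b|\leq1/2$.

All operators are defined by closed sectorial forms. The form domain consists of those $u\in H^1$ for which $\int (U_b)_+|u|^2<\infty$ for each core present. If there are hard cores it need not be dense. The operator then acts in its closure, and functions of the operator are extended by zero. Let $\Pi$ be the projection onto this closure, and let $\omega$ be real, smooth and bounded, with bounded gradient. Since $\omega$ preserves the form domain, it commutes with $\Pi$. If a second form has the same cores on $\supp\omega$, then $\omega$ maps each domain into the other, whence
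\begin{equation}\label{eq:proj}
\omega\Pi=\omega\Pi\Pi'=\omega\Pi'.
\end{equation}

We will use Mayer's form of inclusion-exclusion. For a function $F$ on the subsets of $I\setminus\{0\}$ let $\delta_\Gamma F=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}F(\Gamma')$. Then $F(\{b:0\neq b\leq a\})$ is the sum of $\delta_\Gamma F$ over all $\Gamma$ with $\bigvee\Gamma\leq a$. By \eqref{eq:mobius},
\begin{equation}\label{eq:mayer}
\sum_a m_aF(\{b:0\neq b\leq a\})=\sum_{\bigvee\Gamma=1}\delta_\Gamma F.
\end{equation}

The trace norm is $\|\cdot\|_1$, singular values are $s_1\geq s_2\geq\dots$, and $\hat u(t)=\int e^{-it\lambda}u(\lambda)\,d\lambda$. We recall two standard facts.

First, if closed sectorial forms with a fixed domain depend holomorphically on a parameter, then so do their semigroups, in operator norm \cite[Sections VII.4, IX.2]{Ka}. A holomorphic family of operators which is locally bounded in trace norm is holomorphic in trace norm.

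Second, let $e^{-sB}$ be a strongly continuous semigroup on a Hilbert space with $\|e^{-sB}\|\leq e^{cs}$, $c\geq0$, and let $\alpha$ be a complex measure on $[0,3]$. Then
\begin{equation}\label{eq:vN}
\Big\|\int e^{-sB}\,d\alpha(s)\Big\|\leq\sup_{\nu\in\Real}|\hat\alpha(\nu+ic)|\leq e^{3c}\|\hat\alpha\|_{L^\infty(\Real)}.
\end{equation}
The first inequality holds because a contraction semigroup has a unitary dilation \cite[Section I.8]{SF}. The second is the Phragm\'en-Lindel\"of principle.

\section{A convex function adapted to all scales}\label{sec:convex}
We begin with a version of Graf's function \cite{Gr,DG}, and include its short construction. Given $R_0>1$, call $x$ \emph{regular} if none of the numbers $|x^b|$ lies in $[1,R_0]$.

\begin{lemma}\label{lem:graf}
There are $R_0>1$ and a smooth convex function $r$ on $X$ such that
\begin{enumerate}
\item[(i)] $r-|x|^2/2$ is bounded, with all its derivatives;
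\item[(ii)] $\nabla^br(x)=0$ if $|x^b|\leq1$;
\item[(iii)] if $x$ is regular, then $r''=\pi_a$ near $x$, for some $a$ with $|x^a|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_a=(5C_0+2)^{\dim X^a}$ and
\[
r_0(x)=\tfrac12\max_a(|x_a|^2+\nu_a)=\tfrac12|x|^2+\tfrac12\max_a(\nu_a-|x^a|^2).
\]
Let $r$ be the convolution of $r_0$ with a nonnegative radial mollifier supported in the unit ball. Convexity and (i) are clear.

An index $a$ attaining the maximum has $|x^a|^2\leq\nu_a$. If $|x^b|\leq2$, it also has $a\geq b$. Otherwise $c=a\vee b>a$ would satisfy $\nu_c-|x^c|^2\geq\nu_c-5C_0\nu_a>\nu_a$, by \eqref{eq:join}. Thus $r_0$ depends only on $x_b$ in $|x^b|\leq2$, which gives (ii).

For regular $x$ let $a=\bigvee\{b:|x^b|<1\}$. If $R_0$ is large, \eqref{eq:join} gives $|x^a|<R_0$, hence $|x^a|<1$. Moreover $|x^b|>R_0>\sqrt{\nu_1}+1$ for $b\not\leq a$. So $a$ is the only maximizer on a neighborhood of the closed unit ball about $x$, and (iii) follows.
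\end{proof}

The following observation is used twice. For each $x$,
\begin{equation}\label{eq:scales}
\text{the set }\{s>0:\ x/s\text{ is not regular}\}\text{ has $ds/s$-measure at most }|I|\log R_0.
\end{equation}
Indeed, it is contained in the union of the intervals $[|x^b|/R_0,|x^b|]$.

For $\rho\geq2$ define
\begin{equation}\label{eq:f}
f(x)=\frac{2}{\rho^2-1}\int_1^\rho s^3\,r(x/s)\,ds.
\end{equation}
In this section all constants are independent of $\rho$. Differentiating under the integral we find
\begin{equation}\label{eq:f1}
|\nabla f-x|\leq C\rho,\qquad 0\leq f''\leq C,\qquad |\partial^3f|\leq C\rho^{-1},\qquad|\partial^4f|\leq C\rho^{-2}.
\end{equation}
For the last bound, note that $(\partial^4r)(x/s)$ vanishes when $x/s$ is regular, and use \eqref{eq:scales}. By (i) and (ii) we have $|\nabla^br(x)|\leq C|x^b|$, and only $s<|x^b|$ contributes to $\nabla^bf(x)$. Hence
\begin{equation}\label{eq:f2}
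\nabla^bf(x)=0\ \text{ for }|x^b|\leq1,\qquad|\nabla^bf(x)|\leq C|x^b|\min(1,|x^b|^2/\rho^2).
\end{equation}

To measure the convexity of $f$ we introduce a Riemannian metric $g$ and a quadratic form $\cQ$:
\[
\rho_b(x)=\min(\rho,\jb{x^b}),\qquad g(x)=\sum_{b}\rho_b(x)^{-2}\pi^b,\qquad \cQ(u)=\int g^{-1}\nabla u\cdot\nabla\bar u\,dx.
\]
The term $b=1$ shows that $g\geq\rho^{-2}$.

\begin{lemma}\label{lem:metric}
We have $g^{-1}\leq C(1+\rho^2f'')$, and $\int_B\sqrt{\det g}\,dx\leq C\log^k\rho$ for every ball $B$ of radius $\rho$.
\end{lemma}

\begin{proof}
Fix $x$ and build a chain as follows. Start from $a_0=0$. If $a_{j-1}\neq1$, choose $b\not\leq a_{j-1}$ with $\rho_b(x)$ minimal, and put $l_j=\rho_b(x)$ and $a_j=a_{j-1}\vee b$. There are at most $k$ steps. The $l_j$ are nondecreasing, and $\rho_{a_j}(x)\leq Cl_j$ by \eqref{eq:join}. Every $b\neq0$ has $\rho_b(x)\geq l_j$ for the first $j$ with $b\leq a_j$. Let $\Pi_j$ be the projection onto $Y_j=X^{a_j}\ominus X^{a_{j-1}}$. It follows that
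\begin{equation}\label{eq:flag}
g(x)\asymp\sum_jl_j^{-2}\pi^{a_j}\asymp\sum_jl_j^{-2}\Pi_j.
\end{equation}
In particular
\[
\sqrt{\det g(x)}\leq C\prod_j\min(\rho,\jb{\Pi_jx})^{-\dim Y_j}.
\]
Each factor has integral $O(\log\rho)$ over any ball of radius $\rho$ in $Y_j$. Summing over the finitely many chains proves the second assertion.

By \eqref{eq:flag}, the first assertion follows if $1+\rho^2f''(x)\geq c\,l_j^2\Pi_j$ for each $j$. Let $C_1=2eR_0^{|I|}$. We may assume $l_j\geq C_1$. By \eqref{eq:scales}, the $s\in[l_j/C_1,l_j/2]\subset[1,\rho]$ for which $x/s$ is regular have $ds/s$-measure at least $1$. For such $s$ we have $r''(x/s)=\pi_a$ with $|x^a|<l_j/2$, so $\rho_a(x)<l_j$. The minimality of $l_j$ forces $a\leq a_{j-1}$, and so $\pi_a\geq\Pi_j$. Therefore
\[
\rho^2f''(x)\geq\int_1^\rho s^2\,r''(x/s)\,\frac{ds}s\geq C_1^{-2}\,l_j^2\,\Pi_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poincare}
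Let $L,L'\geq1$ and let $B$ be a ball of radius $L'\rho$. There is a subspace $\cV\subset L^2(B)$ such that
\[
\dim\cV\leq C\,L^{n/2}(L')^n\log^k\rho,\qquad\dist(1_Bu,\cV)^2\leq L^{-1}\cQ(u)\quad(u\in H^1).
\]
\end{lemma}

\begin{proof}
Since $|\rho_b(x)-\rho_b(x')|\leq|(x-x')^b|$, the metric $g$ is slowly varying, uniformly in $\rho$. By \cite[Lemma 18.4.4]{Ho}, $X$ is covered with bounded overlap by ellipsoids $g(x_\nu)(x-x_\nu)\cdot(x-x_\nu)<c$ on which $g\asymp g(x_\nu)$. Each has diameter $O(\rho)$ and $g$-volume comparable to $1$. By Lemma~\ref{lem:metric}, at most $C(L')^n\log^k\rho$ of them meet $B$.

Map an ellipsoid affinely onto the unit ball. The Neumann eigenfunctions with eigenvalues at most $ML$ span a space of dimension $O((ML)^{n/2})$. They approximate $u$ on the ellipsoid with squared error at most $C(ML)^{-1}\int g^{-1}\nabla u\cdot\nabla\bar u$, the integral being over the ellipsoid. Split $B$ into disjoint pieces, one inside each ellipsoid, and let $\cV$ be the direct sum of the restrictions of these spaces. A large constant $M$ gives the claim.
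\end{proof}

\section{Estimates for connected traces}\label{sec:trace}
In this section we consider non-selfadjoint operators
\[
K_a=-\nabla\cdot G\nabla+P_0+\sum_{0\neq b\leq a}P_b.
\]
Here $G(x)$ is a bounded complex symmetric matrix with $\re G\geq1/2$. The function $P_0$ is bounded, and for $b\neq0$, $P_b$ is the sum of the core $U_b$ and a bounded complex function on $X$. For $\re z>0$ put
\[
G_z=\re(zG),\qquad Q_z(u)=\int G_z\nabla u\cdot\nabla\bar u.
\]
Those $z$ for which $G_z$ has a positive lower bound form an open sector, on which $e^{-zK_a}$ is a holomorphic semigroup.

Fix $A,\ell\geq1$ and a smooth map $y:X\to X$ with bounded differential $y'$ and with $|y(x)-x|\leq A\ell$. We call a point $z$ of the sector \emph{admissible} if
\begin{gather}
\|G_z^{-1/2}\,zG\,(y')^{T}\|\leq A\ell\quad\text{on }X,\label{A1}\\
\int\Big(\sum_{b\neq0}(\re zP_b)_--\re zP_0\Big)|u|^2\leq\tfrac12Q_z(u)+A\|u\|^2\quad(u\in H^1),\label{A2}\\
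|zP_b(x)|\leq A\,(\ell/|x^b|)^{\mu_b}\quad\text{for }|x^b|\geq\ell,\ b\neq0.\label{A3}
\end{gather}
The number of undamped states is measured by a constant $D\geq1$, through the following condition.
\begin{itemize}
\item[(D)] For every $L\geq1$ and every ball $B$ of radius $L\ell$, the inequality $L\|1_Bu\|^2\leq Q_z(u)$ holds on a subspace of $H^1$ of codimension at most $DL^{2n}$.
\end{itemize}

\begin{prop}\label{prop:trace}
Let $z$ and $z'$ be admissible, and let $z$ satisfy \textup{(D)}. For a complex measure $\alpha$ on $[0,3]$ put $\Psi(K)=\int e^{-(z+sz')K}\,d\alpha(s)$. Then
\[
\Big\|\sum_am_a\Psi(K_a)\Big\|_1\leq CD\,\|\hat\alpha\|_{L^\infty},
\]
where $C$ depends only on $A$, the $\mu_b$ and the family $\{X_a\}$.
\end{prop}

\begin{proof}
Normalize $\|\hat\alpha\|_{L^\infty}=1$. In the first three steps $K$ is any operator obtained from $K_1$ by deleting some of the $P_b$, $b\neq0$, cutting others off outside $|x^b|<2^j\ell$ with $j\geq0$, and adding a potential $P$ with $|zP|+|z'P|\leq C$. These operations preserve \eqref{A2}, with a larger constant. Let $\fk$ be the form of $K$.

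\emph{Step 1: an energy inequality.} Let $\varphi$ be real, smooth and bounded, with bounded gradient, and let $\omega=\varphi\circ y$. We have
\[
zG\nabla u\cdot\nabla(\omega^2\bar u)=zG\big(\nabla(\omega u)-u\nabla\omega\big)\cdot\big(\nabla(\omega\bar u)+\bar u\nabla\omega\big).
\]
Put $e=|G_z^{-1/2}zG\nabla\omega|$. Taking the real part of this vector shows $|G_z^{1/2}\nabla\omega|\leq e$. So the real part of the right side is at least
\[
|G_z^{1/2}\nabla(\omega u)|^2-2e|u|\,|G_z^{1/2}\nabla(\omega u)|-e^2|u|^2\geq\tfrac34|G_z^{1/2}\nabla(\omega u)|^2-5e^2|u|^2.
\]
By \eqref{A1}, $e\leq A\ell\,|\nabla\varphi|\circ y$. With \eqref{A2} we obtain
\begin{equation}\label{eq:energy}
\re z\,\fk(u,\omega^2u)\geq\tfrac14Q_z(\omega u)-C\|\omega u\|^2-C\ell^2\big\|(|\nabla\varphi|\circ y)\,u\big\|^2.
\end{equation}
The same holds for $z'$. The choice $\varphi=1$ shows that $e^{-szK}$ and $e^{-sz'K}$ have norm at most $e^{Cs}$. By \eqref{eq:vN}, $\int e^{-sz'K}d\alpha$ and $\Psi(K)$ have norm at most $C$.

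\emph{Step 2: singular values.} Let $\chi$ be the characteristic function of a cube of side $\ell$ and center $x_*$. We claim that
\begin{equation}\label{eq:sv}
s_i(\chi\Psi(K))\leq C\exp\big(-c(i/D)^{1/2n}\big).
\end{equation}
Put $w=\jb{(y-x_*)/\ell}$ and $q(u)=Q_z(u)+\ell^{-1}\int|x-x_*||u|^2$. By (D), $q(u)\geq L\|u\|^2$ on a subspace of codimension at most $DL^{2n}$. So the min-max values of $q$ satisfy $q_j\geq(j/D)^{1/2n}-1$.

For $u\in L^2$ and $0<s\leq1$ let $u(s)=e^{-sw}e^{-szK}u$. Apply \eqref{eq:energy} with $\omega=e^{-sw}$, for which $\ell|\nabla\varphi|\leq\varphi$. Since $w\geq|x-x_*|/\ell-A$,
\[
\frac d{ds}\|u(s)\|^2\leq-\tfrac12Q_z(u(s))-2\int w|u(s)|^2+C\|u(s)\|^2\leq-\tfrac12q(u(s))+C\|u(s)\|^2.
\]
Take orthonormal $u_1,\dots,u_i$, and let $M(s)$ be the Gram matrix of the $u_j(s)$. Then $\det M(0+)\leq1$. Suppose that $\det M(1)>0$, so that $M(s)$ is invertible for $0<s\leq1$. The last inequality holds for all linear combinations of the $u_j$, and the trace of $q$ on a space of dimension $i$ is at least $q_1+\dots+q_i$. Hence
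\[
(\log\det M)'=\tr(M^{-1}M')\leq Ci-\tfrac12(q_1+\dots+q_i)\leq i\big(C-c(i/D)^{1/2n}\big).
\]
By the max-min principle, $s_i(e^{-w}e^{-zK})^{2i}$ is at most the supremum of $\det M(1)$ over all choices of the $u_j$. As $\chi e^w\leq C$, this and Step~1 prove \eqref{eq:sv}.

\emph{Step 3: locality.} Let $K$ and $K'$ be two such operators whose potentials agree on $|x-x_*|<R\ell$. We claim that
\begin{equation}\label{eq:local}
\|\chi(\Psi(K)-\Psi(K'))\|\leq Ce^{-R}.
\end{equation}
We may assume that $R$ is large. Take $\omega=e^{-w}\psi(w-R+A)$, where $\psi$ is a smooth cutoff equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Then $\omega\geq c\chi$, the potentials agree near $\supp\omega$, and $\ell|\nabla\varphi|\leq\varphi+Ce^{-R}$. On pairs of functions consider the Hilbert norm
\[
\|(u,u')\|_*^2=\|u\|^2+\|u'\|^2+e^{2R}\|\omega(u-u')\|^2.
\]
If $u$ and $u'$ evolve by $e^{-szK}$ and $e^{-szK'}$, then $u-u'$ solves the same equation as $u$ near $\supp\omega$. The inequality \eqref{eq:energy} involves only this set, so
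\[
\frac d{ds}\|\omega(u-u')\|^2\leq C\|\omega(u-u')\|^2+Ce^{-2R}\|u-u'\|^2.
\]
Thus $e^{-szK}\oplus e^{-szK'}$ has norm at most $e^{Cs}$ for $\|\cdot\|_*$ on the range of $\Pi\oplus\Pi'$. The same is true for $z'$. By \eqref{eq:vN}, $\Psi(K)\oplus\Psi(K')$ has norm at most $C$ there. Apply it to $(\Pi u,\Pi'u)$, whose norm is at most $\sqrt2\|u\|$ by \eqref{eq:proj}. This gives \eqref{eq:local}.

\emph{Step 4: summation.} By \eqref{eq:mayer} it suffices to estimate the mixed difference $\delta_\Gamma$ of $\Psi(K)$ with respect to the potentials $P_b$, $b\in\Gamma$, when the $X^b$, $b\in\Gamma$, span $X$. Write $P_b=\sum_{j\geq0}P_{b,j}$, where $P_{b,0}$ is the restriction to $|x^b|<\ell$, and $P_{b,j}$, $j\geq1$, is the restriction to $2^{j-1}\ell\leq|x^b|<2^j\ell$. For $\mathbf j=(j_b)_{b\in\Gamma}$ put
\[
F_{\mathbf j}(\zeta)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}\,\Psi\Big(K_0+\sum_{b\in\Gamma}\sum_{j<j_b}P_{b,j}+\sum_{b\in\Gamma'}\zeta_bP_{b,j_b}\Big).
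\]
Here $\zeta_b=1$ if $j_b=0$, and otherwise $\zeta_b$ is a complex variable with $|\zeta_b|\leq2^{j_b\mu_b}$. By \eqref{A3}, Steps 1--3 apply to all the operators in this formula. The sum of $F_{\mathbf j}(1)$ over $\max j_b\leq J$ telescopes to the mixed difference for the potentials cut off at $2^J\ell$. By Duhamel's formula it converges in norm to the required mixed difference as $J\to\infty$.

Tile $X$ by cubes of side $\ell$. For the cube with center $x_*$ let
\[
R=\max_{b\in\Gamma}\big(|x_*^b|/\ell-2^{j_b}\big)_+.
\]
Choose $b$ attaining the maximum, and pair the terms with $b\in\Gamma'$ and $b\notin\Gamma'$. Then \eqref{eq:local} gives $\|\chi F_{\mathbf j}(\zeta)\|\leq Ce^{-R}$. The singular values of $\chi F_{\mathbf j}(\zeta)$ also obey \eqref{eq:sv}, with other constants. Summing the geometric mean of these two bounds gives $\|\chi F_{\mathbf j}(\zeta)\|_1\leq CDe^{-R/2}$. Now $F_{\mathbf j}$ is holomorphic in each variable $\zeta_b$ and vanishes at $\zeta_b=0$. The Schwarz lemma yields
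\begin{equation}\label{eq:piece}
\|\chi F_{\mathbf j}(1)\|_1\leq CD\,e^{-R/2}\prod_{b\in\Gamma}2^{-j_b\mu_b}.
\end{equation}
A basis of $X$ can be chosen from the union of bases of the $X^b$, $b\in\Gamma$. Therefore at most $C\prod_b(2^{j_b}+p)^{\dim X^b}$ cubes have $R\leq p$. So the sum of \eqref{eq:piece} over all cubes is at most $CD\prod_b2^{-j_b(\mu_b-\dim X^b)}$. This is summable in $\mathbf j$, since $\mu_b>\dim X^b$.
\end{proof}

\begin{rem}\label{rem:cont}
Suppose that the bounded parts of the $P_b$, $b\in I$, vary along a locally uniformly convergent sequence, and that the hypotheses hold with $z,G,y,\ell,A,D$ fixed. Then $\sum m_ae^{-zK_a}$ converges in trace norm. Indeed, \eqref{eq:local} and Duhamel's formula show that each $\chi F_{\mathbf j}(1)$ converges in operator norm. By \eqref{eq:sv} it converges in trace norm, and \eqref{eq:piece} is a summable majorant.
\end{rem}

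A first application gives rough bounds for the selfadjoint operators.

\begin{cor}\label{cor:rough}
Assume \textup{(V)}. For $z=\beta+it$, with $\beta$ in a compact subset of $(0,\infty)$, we have $\|T(e^{-z\,\cdot})\|_1\leq C\jb t^n$. The trace $Z(z)$ is holomorphic in $\re z>0$. If $\tilde Z$ corresponds to tails $\tilde v_b$ with $|\tilde v_b-v_b|\leq\eta\jb{x^b}^{-\mu_b}$, where $\eta\jb t\leq1$, then
\begin{equation}\label{eq:lip}
|\tilde Z(z)-Z(z)|\leq C\eta\jb t^{n+1}.
\end{equation}
\end{cor}

\begin{proof}
Take $G=1$, $P_b=V_b$, $y(x)=x$, $\ell=\jb t$, $z'=z$, and let $\alpha$ be the point mass at $0$. Conditions \eqref{A1}--\eqref{A3} are immediate. The Neumann eigenfunctions of unit cubes give (D) with $D=C\ell^n$. All this remains true for the tails $v_b+\zeta(\tilde v_b-v_b)$ with $|\zeta|\leq(\eta\jb t)^{-1}$. So \eqref{eq:lip} follows from the Schwarz lemma.
\end{proof}

For $\phi\in C_c^\infty(\Real)$, Fourier inversion applied to $e^{\beta\lambda}\phi$ represents $T(\phi)$ as a trace norm convergent integral of the operators $T(e^{-(\beta+it)\,\cdot})$. Thus $\sigma(\phi)=\tr T(\phi)$ is a distribution supported in a half-line $[\lambda_0,\infty)$, the distribution $e^{-\beta\lambda}\sigma$ is tempered, and
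\begin{equation}\label{eq:FT}
\widehat{e^{-\beta\lambda}\sigma}\,(t)=Z(\beta+it).
\end{equation}

\section{Integrability of the spectral shift function}\label{sec:krein}
Fix $\beta>0$ and $0<\delta<1/2$, and let $t$ be large. We use the function $f$ of \eqref{eq:f}, with the parameters
\begin{equation}\label{eq:param}
\rho=(\ep t)^{1/2},\qquad\ell=\rho/\ep,\qquad D(t)=\ep^{-n}\log^kt.
\end{equation}
In general we take $\ep=t^{-\delta}$. If the tails are Schwartz, we take for $\ep$ a small constant. Constants below are independent of $t$ unless we say otherwise.

We first replace the tails by analytic ones. Let $\tilde v_b$ be the approximation of $v_b$ given by Lemma~\ref{lem:approx}. In the general case we use it with $\kappa=C'\ep$, $C'$ large, and in the Schwartz case with $\kappa=\rho^{-1/2}$. In both cases $\kappa$ decays like a power of $t$. So, by \eqref{eq:lip} and Cauchy's estimate, we can fix the order of approximation so high that
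\begin{equation}\label{eq:ZZ}
|(\tilde Z-Z)(\beta+i\tau)|+|(\tilde Z-Z)'(\beta+i\tau)|\leq C/t,\qquad t\leq\tau\leq4t.
\end{equation}

Next we distort. For complex $\theta$ with $|\theta|<2\ep$ let
\[
\Phi_\theta(x)=x+\theta\nabla f(x),\qquad J=1+\theta f''(x).
\]
By \eqref{eq:f2}, $\pi^b\Phi_\theta(x)$ lies in the domain $\Omega$ of Lemma~\ref{lem:approx}. This is clear in the general case, and in the Schwartz case when $|x^b|>16/\kappa$. In the remaining case it follows from $|\nabla^bf|\leq C(\kappa\rho)^{-2}|x^b|=C\kappa^2|x^b|$. Thus $v_{b,\theta}=\tilde v_b(\pi^b\Phi_\theta)$ is holomorphic in $\theta$, and
\begin{equation}\label{eq:tail}
|v_{b,\theta}|\leq C\jb{x^b}^{-\mu_b},\qquad|v_{b,\theta}-\tilde v_b|\leq C\ep\rho^{-2}|x^b|^3\jb{x^b}^{-\mu_b-1}\leq C/t.
\end{equation}
The last step uses $\mu_b\geq2$.

For real $\theta$, $\Phi_\theta$ is a diffeomorphism, and $\cU_\theta u=(\det J)^{1/2}u\circ\Phi_\theta$ is unitary. The cores are invariant under $\Phi_\theta$. Indeed, by \eqref{eq:f2}, $\pi^b\Phi_\theta(x)=x^b$ if $|x^b|\leq1$, and $|\pi^b\Phi_\theta(x)|>1/2$ otherwise. A change of variables in the form shows that $\cU_\theta$ transforms the Hamiltonians with tails $\tilde v_b$ into
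\begin{equation}\label{eq:K}
K_a(\theta)=-\nabla\cdot J^{-2}\nabla+W_\theta+\sum_{0\neq b\leq a}(U_b+v_{b,\theta}).
\end{equation}
Here $W_\theta=J^{-2}\nabla\psi\cdot\nabla\psi+\nabla\cdot(J^{-2}\nabla\psi)$ with $\psi=\frac12\log\det J$. By \eqref{eq:f1},
\begin{equation}\label{eq:W}
|W_\theta|\leq C|\theta|\rho^{-2}\leq C/t.
\end{equation}
For complex $\theta$, \eqref{eq:K} defines a holomorphic family of closed sectorial forms with fixed domain. It is of the type considered in Section~\ref{sec:trace}, and \eqref{eq:W} still holds.

\begin{lemma}\label{lem:inv}
For $0\leq\arg z<\pi/2$ we have $\tilde Z(z)=\tr\sum_am_ae^{-zK_a(i\ep)}$.
\end{lemma}

\begin{proof}
Here $t$ is fixed and constants may depend on it. Apply Proposition~\ref{prop:trace} with $y(x)=x$ and $\ell=1$. It shows that $\sum m_ae^{-zK_a(\theta)}$ is locally bounded in trace norm, hence holomorphic, on the set of $(z,\theta)$ where $\re z>0$ and $\re(zJ^{-2})$ has a positive lower bound. If $z>0$, this includes all $|\theta|<2\ep$. The trace is constant for real $\theta$ by unitary equivalence, so the identity holds for $z>0$. At $\theta=i\ep$,
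\begin{equation}\label{eq:J}
\re J^{-2}\geq\tfrac12,\qquad-\im J^{-2}=2\ep f''\big(1+\ep^2(f'')^2\big)^{-2}\geq\ep f''.
\end{equation}
Therefore the identity continues analytically to $0\leq\arg z<\pi/2$.
\end{proof}

We now come to the main estimate.

\begin{prop}\label{prop:main}
For large $t$ we have $|Z(\beta+it)|\leq CD(t)$. Moreover, for $\psi\in C_c^\infty((1,4))$, the inverse Fourier transform of $\tau\mapsto\psi(\tau/t)Z(\beta+i\tau)$ has $L^1$ norm at most $C_\psi D(t)$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:trace} to $K_a(i\ep)$, this time with $y=\nabla f$ and with $\ell$ as in \eqref{eq:param}. By \eqref{eq:f1}, $|y-x|\leq C\ell$. We check that $z'=\beta'+it$ is admissible, uniformly in $t$ and in $0<\beta'\leq\beta$. By \eqref{eq:J},
\begin{equation}\label{eq:Gz}
G_{z'}\geq\beta'/2+\rho^2f''.
\end{equation}
The matrices $G=J^{-2}$, $G_{z'}$ and $y'=f''$ are all functions of $f''$. So the left side of \eqref{A1} is at most
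\[
Ct\sup_{0<\nu\leq C}\nu\,(\rho^2\nu)^{-1/2}\leq Ct/\rho=C\ell.
\]
By \eqref{eq:tail} and \eqref{eq:W}, $z'P_0=z'W_{i\ep}=O(1)$ and $\re z'P_b=\beta'U_b+O(1)$. Since $\sum(U_b)_-\leq\frac14\Delta+C$, this gives \eqref{A2}. Finally, \eqref{A3} follows from \eqref{eq:tail} and $t\leq\ell^2\leq\ell^{\mu_b}$.

For $z=\beta+it$, \eqref{eq:Gz} and Lemma~\ref{lem:metric} give $Q_z\geq c\cQ$. Use Lemma~\ref{lem:poincare} with $L'=L/\ep$ and with $CL$ in place of $L$, and consider the $u$ orthogonal to $\cV$. This proves (D) with $D=CD(t)$.

Proposition~\ref{prop:trace} and Lemma~\ref{lem:inv} now bound $\int\tilde Z(z+sz')\,d\alpha(s)$. Letting $\beta'\to0$ we obtain
\begin{equation}\label{eq:dual}
\Big|\int\tilde Z\big(\beta+it(1+s)\big)\,d\alpha(s)\Big|\leq CD(t)\,\|\hat\alpha\|_{L^\infty}.
\end{equation}
The point mass at $0$, together with \eqref{eq:ZZ}, gives the first assertion.

For the second, let $\phi$ be a Schwartz function and take
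\[
d\alpha(s)=\frac t{2\pi}\,\psi(1+s)\,\hat\phi(-t(1+s))\,ds.
\]
Up to a phase and a change of scale, $\hat\alpha$ is the convolution of $\phi$ with a function whose $L^1$ norm depends only on $\psi$. So $\|\hat\alpha\|_{L^\infty}\leq C_\psi\|\phi\|_{L^\infty}$. The integral in \eqref{eq:dual} is the pairing of $\phi$ with the inverse Fourier transform of $\psi(\tau/t)\tilde Z(\beta+i\tau)$. By duality the assertion holds for $\tilde Z$. By \eqref{eq:ZZ}, $\psi(\tau/t)(\tilde Z-Z)(\beta+i\tau)$ is bounded in $H^1(\Real)$, so its inverse Fourier transform is bounded in $L^1$.
\end{proof}

Let $\xi$ be the unique distribution which vanishes near $-\infty$ and satisfies $\xi'=-\sigma$. Then $\xi_\beta=e^{-\beta\lambda}\xi$ is the convolution of $-e^{-\beta\lambda}\sigma$ with $e^{-\beta\lambda}1_{\lambda>0}$. By \eqref{eq:FT},
\begin{equation}\label{eq:xihat}
\hat\xi_\beta(\tau)=-\frac{Z(\beta+i\tau)}{\beta+i\tau}.
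\end{equation}
Take a Littlewood-Paley decomposition $\xi_\beta=\sum_{j\geq0}\xi^{(j)}$, with $\hat\xi^{(j)}$ supported in $2^j\leq|\tau|\leq2^{j+2}$ for $j\geq1$. Each $\xi^{(j)}$ is a Schwartz function, because $Z$ is smooth. On the $j$th band, $(\beta+i\tau)^{-1}$ agrees with the Fourier transform of a function of $L^1$ norm $O(2^{-j})$. Also $Z(\bar z)=\overline{Z(z)}$. Proposition~\ref{prop:main} and Bernstein's inequalities therefore give, for large $j$,
\[
\|\xi^{(j)}\|_{L^p}\leq C\,2^{-j/p}D(2^j),\qquad\|\xi^{(j)}(\cdot+h)-\xi^{(j)}\|_{L^1}\leq C\min(h,2^{-j})\,D(2^j).
\]
In general $D(2^j)\leq C2^{n\delta j}j^k$, with $\delta$ as small as we like. Summation in $j$ gives $\xi_\beta\in L^p$ for $1\leq p<\infty$, and \eqref{eq:holder}. For Schwartz tails $D(2^j)\leq Cj^k$, and summation gives \eqref{eq:logBV}. This establishes our main result.

\begin{thm}\label{thm:krein}
Assume \textup{(V)}. Let $\phi\in C_c^\infty(\Real)$, or $\phi(\lambda)=e^{-z\lambda}$ with $\re z>0$. Then $T(\phi)$ is trace class. There is a unique locally integrable $\xi$, vanishing near $-\infty$, such that $\tr T(\phi)=\int\phi'\xi\,d\lambda$ for all such $\phi$. For $\beta>0$ the function $e^{-\beta\lambda}\xi$ lies in $L^p(\Real)$, $1\leq p<\infty$, and satisfies \eqref{eq:holder}. If the tails are Schwartz, it satisfies \eqref{eq:logBV}.
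\end{thm}

\begin{rem}\label{rem:sharp}
The condition $\mu_a>\dim X^a$ is needed for $T(\phi)$ to be trace class even for two bodies. The condition $\mu_a\geq2$ is an additional restriction only when $\dim X^a=1$, and it too is needed. Take $X=\Real^k$ with the coordinate subspaces, and the potential $-\sum_j\jb{x_j}^{-\mu}$ with $1<\mu<2$. Then $Z=Z_1^k$, where the subscript refers to $k=1$. If $\xi_\beta\in L^1$, then \eqref{eq:xihat} gives $Z_1(\beta+i\tau)=O(\jb\tau^{1/k})$. By the Hausdorff-Young inequality, $\xi_1\in L^p_{\rm loc}$ for $2\leq p<k$. But for $\lambda<0$, $-\xi_1(\lambda)$ counts eigenvalues, and by Dirichlet bracketing it is at least $c|\lambda|^{1/2-1/\mu}$ near $0$. This is a contradiction as soon as $k>2\mu/(2-\mu)$.
\end{rem}

\section{A Birman-Krein formula}\label{sec:BK}
In this section the $V_a$ are bounded. Merely switching off the interactions at a large distance would reflect bound clusters of negative total energy. So we lower the potential at infinity at the same time. Fix $E>\sum_a\|V_a\|_{L^\infty}$, and for $R\geq1$ put
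\[
\chi_R(x)=\jb{x/R}^{-n-1},\qquad H_{a,R}=\Delta-E+\chi_R\Big(E+\sum_{b\leq a}V_b\Big).
\]
The potential of $H_{a,R}$ tends to that of $H_a$ locally uniformly as $R\to\infty$.

Since $H_{a,R}-(\Delta-E)=O(\jb x^{-n-1})$, the classical theory applies to the pair $(H_{a,R},\Delta-E)$; see \cite{BK} and \cite[Chapter~9]{Ya2}. The pair has a spectral shift function $\xi_{a,R}\in L^1_{\rm loc}$, which vanishes below $-E$ and satisfies Krein's trace formula. Its scattering matrix $S_{a,R}(\lambda)$ differs from the identity by a trace class operator, and
\[
\det S_{a,R}(\lambda)=e^{-2\pi i\xi_{a,R}(\lambda)}\quad\text{for almost every }\lambda>-E.
\]
Put $\xi_R=\sum m_a\xi_{a,R}$. As $\sum m_a=0$, we have $\tr\sum m_a\phi(H_{a,R})=\int\phi'\xi_R$.

The proof of Corollary~\ref{cor:rough} applies with $P_0=E(\chi_R-1)$ and $P_b=\chi_RV_b$, uniformly in $R$. So $Z_R(z)=\tr\sum m_ae^{-zH_{a,R}}$ is defined, and it is related to $\xi_R$ by \eqref{eq:xihat}. By Remark~\ref{rem:cont}, $Z_R(z)\to Z(z)$ for each $z$. The point is that the growth of $Z_R$ is controlled uniformly.

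\begin{lemma}\label{lem:screen}
For all $\beta,\delta>0$ we have $|Z_R(\beta+it)|\leq C\jb t^\delta$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
We follow Section~\ref{sec:krein}, with $z'=z$ and with $\alpha$ the point mass at $0$. The distortion turns $\chi_R$ into
\[
\chi_{R,\theta}=(1+\Phi_\theta\cdot\Phi_\theta/R^2)^{-(n+1)/2}.
\]
By \eqref{eq:f2} with $b=1$, $\Phi_\theta\cdot\Phi_\theta=|x|^2(1+O(\theta))$. So $\chi_{R,\theta}$ is holomorphic in $\theta$, has modulus at most $1$, and has argument $O(\theta)$. The distorted potentials are
\[
P_0=W_\theta-E+E\chi_{R,\theta},\qquad P_b=\chi_{R,\theta}(U_b+v_{b,\theta}).
\]
The proofs of \eqref{eq:ZZ}, of Lemma~\ref{lem:inv}, and of \eqref{A1}, \eqref{A3} and (D) are unchanged. It remains to check \eqref{A2} for $\theta=i\ep$ and $z=\beta+it$, with $t$ large.

Since $f$ is convex and $\nabla f(0)=0$, we have $\im(\Phi_\theta\cdot\Phi_\theta)=2\ep\,x\cdot\nabla f\geq0$. Hence $-\pi/2\leq\arg\chi_{R,\theta}\leq0$, and $\gamma=\re(z\chi_{R,\theta})$ is nonnegative. By \eqref{eq:tail} and \eqref{eq:W},
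\[
\sum_{b\neq0}(\re zP_b)_--\re zP_0\leq\gamma\Big(\sum_{b\neq0}|U_b+\tilde v_b|-E\Big)+C\leq C.
\]
Thus $|Z_R(\beta+it)|\leq CD(t)$. Since the exponent in $\ep=t^{-\delta}$ is arbitrary, the lemma follows.
\end{proof}

By \eqref{eq:xihat}, Lemma~\ref{lem:screen} and dominated convergence, the Fourier transform of $e^{-\beta\lambda}(\xi_R-\xi)$ tends to zero in $L^q$ for $1<q\leq2$. The Hausdorff-Young inequality now gives the following result.

\begin{thm}\label{thm:BK}
Assume \textup{(V)}, with bounded potentials. Then $\sum_am_a\xi_{a,R}\to\xi$ in $L^p_{\rm loc}(\Real)$ as $R\to\infty$, for every $p<\infty$. Consequently
\[
\prod_a\big(\det S_{a,R}\big)^{m_a}\longrightarrow e^{-2\pi i\xi}\qquad\text{in }L^p_{\rm loc}(-E,\infty).
\]
The interval $(-E,\infty)$ contains the spectra of all the $H_a$.
\end{thm}

\section{Eigenvalues and thresholds}\label{sec:pp}
No traces occur in this section, so less is required of the tails. We keep the cores as in (V), and assume only that the $v_a$ are real and $C^1$, with
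\begin{equation}\label{eq:weak}
|v_a(x)|+\jb x|\nabla v_a(x)|\leq C\jb x^{-2}.
\end{equation}

\begin{thm}\label{thm:pp}
Under these assumptions, for each $E\in\Real$ there is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\rho\geq2$. An orthonormal family of eigenfunctions of $H$, with eigenvalues at most $E$ and with $\int_{|x|<\rho}|u|^2\geq1/2$, has at most $C\log^k\rho$ elements.
\item[(ii)] For $0<h<1/2$, the set $\Lambda\cap(-\infty,E]$ can be covered by $C|\log h|^k$ intervals of length $h$.
\end{enumerate}
\end{thm}

The eigenvalues may be embedded in the continuous spectrum, and they may be thresholds.

\begin{proof}
Let $Hu=\lambda u$, $\|u\|=1$, $\lambda\leq E$. Then $\|\nabla u\|\leq C$. For small real $\theta$ let $\fk_\theta$ be the form of $\cU_\theta H\cU_\theta^{-1}$. It is given by \eqref{eq:K} with the original tails. The two eigenvalue equations give $(\fk_\theta-\fk_0)(\cU_\theta u,u)=0$. The cores cancel in this difference, and $\cU_\theta u\to u$ in $H^1$. Dividing by $\theta$ and letting $\theta\to0$, we obtain the virial identity
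\begin{equation}\label{eq:virial}
2\int f''\nabla u\cdot\nabla\bar u=\int\Big(\partial_\theta W_\theta|_{\theta=0}+\sum_b\nabla^bf\cdot\nabla v_b\Big)|u|^2\leq C\rho^{-2}.
\end{equation}
The bound comes from \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:weak}. By Lemma~\ref{lem:metric}, $\cQ(u)\leq C$, uniformly in $u$ and $\rho$.

Take $\cV$ from Lemma~\ref{lem:poincare}, with $B=\{|x|<\rho\}$ and $L$ a large constant. Each eigenfunction in (i) has a projection of norm at least $1/2$ onto $\cV$. By Bessel's inequality there are at most $4\dim\cV$ of them. This proves (i).

For (ii) we localize an arbitrary eigenfunction $u$. Choose $\varphi\in C_c^\infty(X)$ with $\sum_{\nu\in\mathbb Z^n}\varphi(\cdot-\nu)^2=1$, and put $\omega_\nu=\varphi(\nabla f/\rho-\nu)$. By \eqref{eq:f1}, $\omega_\nu$ is supported in a ball $|x-\rho\nu|\leq C_1\rho$, where we take $C_1\geq1$. Moreover
\[
|\nabla\omega_\nu|\leq C\rho^{-1},\qquad|\Delta\omega_\nu|\leq C\rho^{-2},\qquad|\nabla\omega_\nu\cdot\nabla u|^2\leq C\rho^{-2}f''\nabla u\cdot\nabla\bar u.
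\]
Together with \eqref{eq:virial} and $g^{-1}\leq\rho^2$, this gives
\[
\sum_\nu\Big(\rho^4\|(H-\lambda)\omega_\nu u\|^2+\cQ(\omega_\nu u)\Big)\leq C=C\sum_\nu\|\omega_\nu u\|^2.
\]
So there is a $\nu$ for which $\tilde u=\omega_\nu u/\|\omega_\nu u\|$ satisfies $\|(H-\lambda)\tilde u\|\leq C\rho^{-2}$ and $\cQ(\tilde u)\leq C$.

Let $a=\bigvee\{b:|\nu^b|\leq2C_1\}$. Then $|\nu^a|\leq C$ by \eqref{eq:join}. For $b\not\leq a$ we have $|x^b|\geq\rho$ on $\supp\tilde u$, so there $V_b=O(\rho^{-2})$ and $\rho_b=\rho$. Hence $\|(H_a-\lambda)\tilde u\|\leq C\rho^{-2}$. Now translate $\tilde u$ by $-\rho\,\pi_a\nu$. This translation commutes with $H_a$. It preserves the $\rho_b$ with $b\leq a$, and it can only decrease the others on the support. So it does not increase $\cQ(\tilde u)$. To each eigenvalue $\lambda\leq E$ we have thus attached an index $a$ and a unit vector $u_\lambda$ with
\[
\supp u_\lambda\subset\{|x|<C\rho\},\qquad\|(H_a-\lambda)u_\lambda\|\leq C_2\rho^{-2},\qquad\cQ(u_\lambda)\leq C.
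\]
By Lemma~\ref{lem:poincare}, all the $u_\lambda$ lie within distance $1/4$ of a single space $\cV$ of dimension $O(\log^k\rho)$.

Consider eigenvalues with the same index $a$ and with mutual distances greater than $8C_2\rho^{-2}$. Apply to $u_\lambda$ the spectral projection of $H_a$ for the interval of radius $4C_2\rho^{-2}$ about $\lambda$. This changes $u_\lambda$ by at most $1/4$. The resulting vectors are orthogonal, have norm at most $1$, and have projections of norm at least $1/2$ onto $\cV$. So there are at most $4\dim\cV$ of them. Taking $\rho$ to be a large multiple of $h^{-1/2}$, we cover the eigenvalues of $H$ in $(-\infty,E]$ by $C|\log h|^k$ intervals of length $h$. The same argument applies to each $H^a$, whose chains have length at most $k$. This proves (ii).
\end{proof}

\begin{rem}
The exponent in (ii) cannot be lowered in this class. On the line take a hard core $|x|<1$ and the potential $-5/(4x^2)$ outside it. The eigenvalues are $-\kappa^2$, where $\kappa$ runs over the positive zeros of the Bessel function $K_i$. The ratio of consecutive ones tends to $e^{-2\pi}$. For $k$ independent copies of this system, the sums of $k$ such numbers contain at least $c|\log h|^k$ eigenvalues with mutual distances greater than $h$.
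\end{rem}

\appendix
\section{Analytic approximation of symbols}
The following lemma is in the spirit of \cite{MRS}.

\begin{lemma}\label{lem:approx}
Let $v$ be a real symbol of order $-\mu<0$ on $\Real^d$, and let $M\in\mathbb N$. For $0<\kappa\leq1/4$ there is a function $\tilde v$, real on $\Real^d$ and holomorphic in
\[
\Omega=\{w\in\mathbb C^d:\ |\im w|<\kappa\jb{\re w}\},
\]
such that, with $C$ independent of $\kappa$,
\[
|\tilde v-v|\leq C\kappa^M\jb x^{-\mu}\ \text{ on }\Real^d,\qquad|\tilde v|+\jb{\re w}|\nabla\tilde v|\leq C\jb{\re w}^{-\mu}\ \text{ on }\Omega.
\]
If $v$ is Schwartz, then $\Omega$ may be enlarged by the set $\{|\re w|>8/\kappa,\ |\im w|<|\re w|/8\}$.
\end{lemma}

\begin{proof}
A dyadic partition of unity gives $v(x)=\sum_{j\geq0}2^{-j\mu}v_j(2^{-j}x)$, where the $v_j$ are supported in $|x|\leq2$ and bounded in $C^\infty$. Let $\gamma$ be a real polynomial times $e^{-x\cdot x}$, with integral $1$ and with vanishing moments of orders $1,\dots,M$. Put $\gamma_\kappa=\kappa^{-d}\gamma(\cdot/\kappa)$ and
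\[
\tilde v(w)=\sum_j2^{-j\mu}(v_j*\gamma_\kappa)(2^{-j}w).
\]
We have $|\gamma(x+ix')|\leq Ce^{-|x|^2/2+2|x'|^2}$. Let $p\in\Real^d$, $|p|\leq2$. If $|x'|<\kappa\jb x$, then $|x'|^2/\kappa^2\leq9+2|x-p|^2$. If $|x|>8$ and $|x'|<|x|/8$, then $|x'|\leq|x-p|/6$. In both cases
\[
|\gamma_\kappa(x+ix'-p)|\leq C\kappa^{-d}e^{-|x-p|^2/4\kappa^2}.
\]
So $v_j*\gamma_\kappa$ and its gradient $(\nabla v_j)*\gamma_\kappa$ are $O(\jb x^{-\mu-2})$ at all such points $x+ix'$. On $\Real^d$, Taylor's formula gives $v_j*\gamma_\kappa-v_j=O(\kappa^M\jb x^{-\mu-2})$. The set $\Omega$ is mapped into itself by $w\mapsto2^{-j}w$, and
\[
\sum_j2^{-j\nu}\jb{2^{-j}x}^{-\mu-2}\leq C\jb x^{-\nu}\qquad\text{for }\nu=\mu,\ \mu+1.
\]
This proves the first statement.

If $v$ is Schwartz, then $v_j=O(2^{-jM})$. We may therefore omit from $\tilde v$ the terms with $2^j>1/\kappa$, at the cost of an error $O(\kappa^M\jb x^{-\mu})$. For the remaining $j$, the map $w\mapsto2^{-j}w$ sends the additional set into $\{|x|>8,\ |x'|<|x|/8\}$, where the same bounds hold.
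\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} M. Sh. Birman and M. G. Krein, \emph{On the theory of wave operators and scattering operators}, Dokl. Akad. Nauk SSSR 144 (1962).
\bibitem{BM1} V. S. Buslaev and S. P. Merkurev, \emph{Trace equation for a three-particle system}, Dokl. Akad. Nauk SSSR 189 (1969).
\bibitem{BM2} V. S. Buslaev and S. P. Merkurev, \emph{Relationship between the third virial coefficient and the scattering matrix}, Teoret. Mat. Fiz. 5 (1970).
\bibitem{CFT} P. Constantin, C. Foias and R. Temam, \emph{Attractors representing turbulent flows}, Mem. Amer. Math. Soc. 53 (1985).
\bibitem{DMB} R. Dashen, S.-K. Ma and H. J. Bernstein, \emph{$S$-matrix formulation of statistical mechanics}, Phys. Rev. 187 (1969).
\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering theory of classical and quantum $N$-particle systems}, Springer, 1997.
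\bibitem{FH} R. Froese and I. Herbst, \emph{A new proof of the Mourre estimate}, Duke Math. J. 49 (1982).
\bibitem{Ge} C. G\'erard, \emph{Distortion analyticity for $N$-particle Hamiltonians}, Helv. Phys. Acta 66 (1993).
\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990).
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{HK} D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann and I. Veseli\'c, \emph{Bounds on the spectral shift function and the density of states}, Comm. Math. Phys. 262 (2006).
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{Kr} M. G. Krein, \emph{On the trace formula in perturbation theory}, Mat. Sb. 33 (1953).
\bibitem{MRS} A. Martinez, T. Ramond and J. Sj\"ostrand, \emph{Resonances for nonanalytic potentials}, Anal. PDE 2 (2009).
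\bibitem{Pe} P. Perry, \emph{Exponential bounds and semi-finiteness of point spectrum for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 92 (1984).
\bibitem{PSS} P. Perry, I. M. Sigal and B. Simon, \emph{Spectral analysis of $N$-body Schr\"odinger operators}, Ann. of Math. 114 (1981).
\bibitem{Sch} D. Schubring, \emph{Free energy from forward scattering in 1+1d}, arXiv:2408.00729.
\bibitem{SW} E. Skibsted and X. P. Wang, \emph{Spectral analysis of $N$-body Schr\"odinger operators at two-cluster thresholds}, arXiv:2304.11904.
\bibitem{So} A. V. Sobolev, \emph{The Efimov effect. Discrete spectrum asymptotics}, Comm. Math. Phys. 156 (1993).
\bibitem{SF} B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.
\bibitem{VW} A. Vasy and X. P. Wang, \emph{Smoothness and high energy asymptotics of the spectral shift function in many-body scattering}, Comm. Partial Differential Equations 27 (2002); arXiv:math/0106209.
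\bibitem{Wa} X. P. Wang, \emph{On the existence of the $N$-body Efimov effect}, J. Funct. Anal. 209 (2004).
\bibitem{Ya1} D. R. Yafaev, \emph{On the theory of the discrete spectrum of the three-particle Schr\"odinger operator}, Mat. Sb. 94 (1974).
\bibitem{Ya2} D. R. Yafaev, \emph{Mathematical scattering theory: analytic theory}, American Mathematical Society, 2010.
\end{thebibliography}
\end{document}
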